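\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Modulational Instability without Saturation for Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the modulationally unstable plane waves of a focusing nonlinear Schr\"odinger equation are all dynamically connected, in every dimension and without integrability. An arbitrarily small localized perturbation of one wave can be made to visit, on an arbitrarily large ball, any finite list of other waves, with arbitrary amplitudes and wave vectors. A generic Sobolev perturbation either blows up or comes back infinitely often near every such wave, so it is unbounded. For power nonlinearities its translates are then dense in a local Sobolev space of negative order. The proof has two parts. First, we solve the elliptic modulation equations in a half space along any path of unstable states. Second, we use a space-time virial identity to invert the linearized equation with a polynomial loss, although its solutions grow exponentially.
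\end{abstract}

\section{Introduction}

A uniform wave train in a focusing medium tends to break up when its envelope is slightly disturbed. This is the modulational, or Benjamin--Feir, instability. It was found in the 1960s in water waves and in optics (\cite{BF} \cite{BT} \cite{Wh} \cite{Za}), and it is held responsible for filaments, envelope solitons and rogue waves; see \cite{ZO} for the history. The linear theory is now well developed, even for Stokes waves (\cite{BMV1} \cite{BrM} \cite{NS}). Jin, Liao and Lin (\cite{JLL}) passed from linear to nonlinear instability for KdV type, BBM and Schr\"odinger equations. They showed that suitable small perturbations reach a fixed distance from the wave in logarithmic time. Nonlinear instability has since been proved for water waves (\cite{BMV2} \cite{CS} \cite{RS}). These theorems establish that the solution leaves a small neighborhood of the wave.

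The phenomena which the instability is meant to explain take place later. Rigorous knowledge of this later stage comes mainly from the integrable cubic Schr\"odinger equation on the line. It has explicit breathers (\cite{AK}) and rogue waves of every order (\cite{BLM}), and rapidly decaying perturbations without discrete spectrum settle into a wedge of bounded oscillations (\cite{BM}). Computations show a similar wedge in non-integrable models (\cite{BLMT}). For such models, however, we know of no theorem in the literature on how far the instability can carry a small localized perturbation, for example on whether the amplitude must stay below some multiple of the original one. In this paper we answer this question for plane waves of nonlinear Schr\"odinger (NLS) equations.

Consider
\begin{equation}\label{nls}
E(u):=i\partial_tu+\tfrac12\Delta u+F(u)=0,\qquad F(u)=g(|u|^2)u,\quad x\in\R^d,\ d\ge1,
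\end{equation}
under the assumptions:

(A1) $g\in C^\infty([0,\infty),\R)$.

(A2) $g'>0$ on an open interval $I\subset(0,\infty)$.

\noindent For a focusing equation, $I=(0,\infty)$. The plane wave with intensity $\rho$ and wave vector $k\in\R^d$ is
\[
P=\sqrt\rho\,e^{i(\tau t+k\cdot x)},\qquad \tau=g(\rho)-\tfrac12|k|^2 .
\]
Put $u=P(1+\alpha+i\beta)$ and $c^2=\rho g'(\rho)$. In the frame moving with velocity $k$, the linearized equation is
\begin{equation}\label{matrix}
\partial_t\begin{pmatrix}\hat\alpha\\ \hat\beta\end{pmatrix}
=\mathbf M(\xi)\begin{pmatrix}\hat\alpha\\ \hat\beta\end{pmatrix},\qquad
\mathbf M(\xi)=\begin{pmatrix}0&|\xi|^2/2\\ 2c^2-|\xi|^2/2&0\end{pmatrix}.
\end{equation}
The eigenvalues are $\pm|\xi|(c^2-|\xi|^2/4)^{1/2}$. So $P$ is linearly modulationally unstable exactly when $g'(\rho)>0$.

\begin{definition}
The unstable set $W^u(P)$ consists of the solutions $Y$ of (\ref{nls}) on $t\le0$ such that $Y-P$ is continuous with values in the Schwartz space and, for some $\lambda>0$, every Schwartz seminorm of $Y(t)-P(t)$ is $O(e^{\lambda t})$. In particular $P\in W^u(P)$. We denote by $\cY$ the set of all $Y(0)$, where $Y\in W^u(P)$ and $P$ is any plane wave with intensity in $I$.
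\end{definition}

Fix the wave to be perturbed, with amplitude $A>0$ and $A^2\in I$. By a Galilean transformation we put it at rest. By a time dependent phase rotation, which adds a constant to $g$, we arrange that $g(A^2)=0$. The wave is then the constant $u\equiv A$. Throughout, $s>d/2$ is an integer, so (\ref{nls}) is locally well-posed in $A+H^s(\R^d)$.

Our main result says that a small localized perturbation of $A$ can follow any finite itinerary of unstable waves.

\begin{theorem}\label{thm-main}
Assume (A1)--(A2). Let $P_1,\dots,P_m$ and $P$ be plane waves with intensities in $I$ and arbitrary wave vectors. Let $Y\in W^u(P)$ and $\delta>0$. For every sufficiently large $T$, there is a solution $u\in A+C([-T,0],H^s(\R^d))$ of (\ref{nls}) such that:

i) $\|u(-T)-A\|_{H^s(\R^d)}\le T^{-s}$;

ii) for some times $-T<t_1<\dots<t_m<0$ and some $\theta_j\in\R$,
\[
\|u(t_j)-e^{i\theta_j}P_j(0)\|_{H^s(|x|<1/\delta)}\le\delta,\qquad j=1,\dots,m;
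\]

iii) $\|u(0)-Y(0)\|_{H^s(|x|<T^{1/4})}\le T^{-s}$.
\end{theorem}

For a focusing equation, the amplitude on a given ball can therefore rise above any bound, drop almost to zero and rise again, as many times as we wish. The carrier wave number can be shifted by any amount.

The second result shows that such excursions are typical in the sense of Baire.

\begin{theorem}\label{thm-generic}
Assume (A1)--(A2). There is a dense $G_\delta$ set $\mathcal R\subset H^s(\R^d)$ such that, for $w_0\in\mathcal R$, the solution with $u(0)=A+w_0$ either blows up at a finite positive time or has the following property. For every $y\in\cY$ there are $t_n\to\infty$ and $x_n\in\R^d$ with
\[
u(t_n,\cdot+x_n)\to y\quad\text{in }H^s_{loc}(\R^d).
\]
In the second case,
\begin{equation}\label{unbounded}
\limsup_{t\to\infty}\|u(t)\|_{L^\infty}^2\ge\sup I,\qquad
\limsup_{t\to\infty}\|\nabla u(t)\|_{L^\infty}=\infty .
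\end{equation}
\end{theorem}

For power nonlinearities, every profile is reached in a weak sense.

\begin{theorem}\label{thm-dense}
Let $g(\rho)=\rho^\sigma-A^{2\sigma}$ with $\sigma$ a positive integer, and let $q>1/\sigma$. Then $\cY$ is dense in $H^{-q}_{loc}(\R^d)$. Hence the final state $u(0)$ in Theorem \ref{thm-main} can be placed in any nonempty open subset of $H^{-q}_{loc}$. Moreover, for each global solution with $w_0\in\mathcal R$, the translates $u(t,\cdot+x_0)$, $t\ge0$, $x_0\in\R^d$, are dense in $H^{-q}_{loc}$.
\end{theorem}

\begin{remark}
The inequalities in Theorem \ref{thm-main} are proved with room to spare. By continuous dependence, the initial perturbation may thus be taken in $C_c^\infty$. When $Y=P$, the proof keeps $|u|^2$ in a compact subset of $I$ that is fixed in advance. In this case $g$ only needs to be smooth on $I$, which allows all positive powers and the logarithm.
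\end{remark}

\begin{remark}
We do not decide whether blow-up occurs in Theorem \ref{thm-generic}, except in examples where all solutions are global (Section \ref{sec-appl}). We do not prove that $\cY$ is dense in a strong topology. The periodic waves of KdV type equations studied in \cite{JLL} are not covered, since our virial identity uses the structure of (\ref{nls}).
\end{remark}

We now describe the ideas of the proof. Slow modulations of plane waves, on the scale $1/\eps$, obey the Euler equations with a negative pressure. Under (A2) these form an elliptic equation in space-time. In one dimension, explicit solutions which start from a constant at $t=-\infty$ are known in physics (\cite{TZ}). We construct solutions in $\{t\le0\}$, in any dimension, which follow an arbitrary path of states as $(t,x)$ moves from infinity to the origin. They vary very little on each dyadic annulus, and a large total change is accumulated over many annuli. The same principle is behind John's spiral maps, which have small strain and large rotation (\cite{Jo}).

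As in \cite{Gr} and \cite{JLL}, we then build approximate solutions of high order. The usual way of correcting them fails here. The error is a power of $\eps$, while the instability can amplify it by $e^{C/\eps}$. This is why the WKB approximation of focusing equations is classically justified for analytic data and short times (\cite{Ge} \cite{Th}), or by integrability (\cite{KMM}). We use instead the fact that the initial data are ours to choose. So we need only a right inverse of the linearized operator, with no initial condition. By duality, as in the theory of local solvability (\cite{Ho}), this follows from an estimate for functions vanishing at both ends of the time interval. Growing modes do not obstruct such an estimate. The possible obstruction comes from neutral waves trapped by the modulated background, and we exclude it by a multiplier of Morawetz type (\cite{Mo}). The multiplier combines a dilation adapted to the local velocity with the pairing used for uniqueness in mean field games (\cite{LL}).

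Theorem \ref{thm-generic} is deduced by placing the solutions of Theorem \ref{thm-main} far away from a given perturbation. The use of Baire's theorem to pass from finite excursions to unbounded orbits follows \cite{Ha}. For Theorem \ref{thm-dense}, we realize a given profile as the most unstable side band of a very large and very fast plane wave.

The plan is as follows. Section 2 treats the modulation equations and Section 3 the approximate solutions. Section 4 contains the linear estimates. Theorems \ref{thm-main}, \ref{thm-generic} and \ref{thm-dense} are proved in Sections 5, 6 and 7. Section 8 gives examples.

\section{Modulation equations}

In this section we construct the slowly varying background. We write $z=(t,x)\in\R^n$ with $n=d+1$, $\partial=(\partial_t,\nabla)$, $\jp z=(1+|z|^2)^{1/2}$ and $\mathbb H=\{t\le0\}$. The notation $f\lesssim h$ means $f\le Ch$.

The function $\sqrt{\rho(\eps z)}\,e^{i\Phi(\eps z)/\eps}$ solves (\ref{nls}) if and only if
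\begin{equation}\label{madelung}
\Phi_t+\tfrac12|\nabla\Phi|^2-g(\rho)=\eps^2\frac{\Delta\sqrt\rho}{2\sqrt\rho},\qquad
\rho_t+\dv(\rho\nabla\Phi)=0 .
\end{equation}
We label plane waves by $\zeta=(\tau,k)$ in the connected open set
\[
\mathcal U=\{\zeta:\tau+\tfrac12|k|^2\in g(I)\}.
\]
Thus $P_\zeta=\sqrt{\varrho(\zeta)}\,e^{i\zeta\cdot z}$, where $\varrho(\zeta)=(g|_I)^{-1}(\tau+\frac12|k|^2)$. The constant $A$ corresponds to $\zeta=0$.

For $\eps=0$, the first equation of (\ref{madelung}) gives $\rho=\varrho(\partial\Phi)$. The second, multiplied by $g'(\rho)$, becomes
\begin{equation}\label{whitham}
a(\partial\Phi):\partial^2\Phi=0,\qquad
a(\zeta):\partial^2=\partial_t^2+2k\cdot\nabla\partial_t+\sum_{i,j} k_ik_j\partial_{x_i}\partial_{x_j}+c^2\Delta .
\end{equation}
Here $c^2=\varrho g'(\varrho)>0$, so the equation is elliptic.

Let $\Omega_0=\{|z|\le2\}$ and $\Omega_j=\{\frac12\le|z|\le2\}$ for $j\ge1$. For non-integer $r>0$, let $X^r_p$ be the Banach space of real functions on $\R^n$ with norm
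\[
\|f\|_{r,p}=\sup_{j\ge0}2^{jp}\|f(2^j\cdot)\|_{C^r(\Omega_j)} .
\]
Multiplication maps $X^r_p\times X^r_{p'}$ to $X^r_{p+p'}$, and $\partial$ maps $X^{r+1}_p$ to $X^r_{p+1}$. Our functions are defined on all of $\R^n$, but equations are imposed only on $\mathbb H$. For an integer $M\ge1$, the Cauchy jet at the origin is
\[
\cJ\phi=\big(\partial_t^i\nabla^\gamma\phi(0)\big)_{i\le1,\ i+|\gamma|\le M}.
\]

Fix a compact set $K\subset\mathcal U$, integers $p,M\ge1$ and a non-integer $r>M$. Implicit constants in this section depend only on these, $g$ and $d$.

\begin{lemma}\label{lem-const}
Let $\zeta\in K$ and $L_\zeta=a(\zeta):\partial^2$.

i) For every jet $y$ there is $\phi$, linear in $y$, with $L_\zeta\phi=0$ on $\mathbb H$, $\cJ\phi=y$ and $\|\phi\|_{r+2,p+1}\lesssim|y|$.

ii) For every $f\in C^r(\R^n)$ supported in $\Omega_0$ there is $\phi$, linear in $f$, with $L_\zeta\phi=f$ on $\mathbb H$ and $\|\phi\|_{r+2,p+1}\lesssim\|f\|_{C^r}$.
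\end{lemma}

\begin{proof}
i) The substitution $(t,x)\mapsto(ct,x-kt)$ preserves $\mathbb H$, acts invertibly on jets, and turns $L_\zeta$ into a multiple of the Laplacian of $\R^n$. Its bounds are uniform on $K$, so it suffices to treat the Laplacian. Let $\chi(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. The functions
\[
\chi(t)\,\re\int\omega(\xi)e^{i\xi\cdot x+|\xi|t}d\xi,\qquad\omega\in C_c^\infty(\R^d\setminus\{0\},\mathbf C),
\]
are Schwartz on $\R^n$ and harmonic on $\mathbb H$. A linear functional which annihilates their jets gives polynomials $q_0,q_1$ with $q_0(i\xi)+|\xi|q_1(i\xi)\equiv0$. Restricting to the two halves of each line through the origin shows that $q_0=q_1=0$. So the jets of finitely many of these functions form a basis.

ii) Choose $\tilde f\in C_c^\infty(\{t>0,|z|<1\})$ in a fixed finite dimensional space, linearly in $f$, with the same moments of degree at most $p$ as $f$. Let $\phi$ be the convolution of $f-\tilde f$ with the fundamental solution of $L_\zeta$. Schauder estimates bound $\phi$ in $C^{r+2}$ on bounded sets. Taylor expansion of the kernel gives
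\[
|\partial^\gamma\phi(z)|\lesssim|z|^{1-n-p-|\gamma|}\|f\|_{C^r},\qquad|z|\ge3.
\]
Since $n\ge2$, this is the required decay.
\end{proof}

Next we allow coefficients which change little on each annulus. Their total change need not be small.

\begin{lemma}\label{lem-slow}
There are $\kappa_0,C_0>0$ with the following property. Suppose that $\partial\Phi(\R^n)\subset K$ and $\|\partial^2\Phi\|_{r,1}+\|B\|_{r,1}\le\kappa_0$, and let
\[
L=a(\partial\Phi):\partial^2+B\cdot\partial .
\]
Then there is a linear map $G$ such that, for $f\in X^r_{p+2}$ and any jet $y$, the function $\phi=G(f,y)$ satisfies
\[
L\phi=f\text{ on }\mathbb H,\qquad\cJ\phi=y,\qquad\|\phi\|_{r+2,p}\le C_0(\|f\|_{r,p+2}+|y|).
\]
\end{lemma}

\begin{proof}
Take a dyadic partition of unity $1=\sum_{j\ge0}\chi_j$ with $\chi_j$ supported in $2^j\Omega_j$. Pick $z_j$ with $|z_j|=2^j$, and let $L_j=a(\partial\Phi(z_j)):\partial^2$. The function $2^{2j}(\chi_jf)(2^j\cdot)$ has $C^r$ norm $\lesssim2^{-jp}\|f\|_{r,p+2}$. Apply Lemma \ref{lem-const} ii) to it and scale back. We get $\phi_j$ with $L_j\phi_j=\chi_jf$ on $\mathbb H$. Since
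\[
2^{-jp}\min\{1,2^{-(i-j)(p+1)}\}\le2^{-ip}2^{-|i-j|},
\]
we have, for all $i,j\ge0$,
\begin{equation}\label{dyadic}
\|\phi_j(2^i\cdot)\|_{C^{r+2}(\Omega_i)}\lesssim2^{-ip}2^{-|i-j|}(\|f\|_{r,p+2}+|y|).
\end{equation}
By Lemma \ref{lem-const} i), we can add a solution of the homogeneous equation for $L_0$ to $\phi_0$ so that $\phi=\sum\phi_j$ has jet $y$. This preserves (\ref{dyadic}).

Because $|\partial^2\Phi|\lesssim\kappa_0\jp z^{-1}$, with the corresponding bounds on derivatives,
\[
\big\|a(\partial\Phi(2^i\cdot))-a(\partial\Phi(z_j))\big\|_{C^r(\Omega_i)}\lesssim\kappa_0(1+|i-j|).
\]
Together with (\ref{dyadic}) and the bound on $B$, this shows that $\mathcal E(f,y)=\sum_j(L-L_j)\phi_j$ satisfies
\[
\|\mathcal E(f,y)\|_{r,p+2}\lesssim\kappa_0(\|f\|_{r,p+2}+|y|).
\]
On $\mathbb H$ we have $L\phi=f+\mathcal E(f,y)$. For small $\kappa_0$, the map $(f,y)\mapsto(f+\mathcal E(f,y),y)$ is inverted by a Neumann series. Composing its inverse with $(f,y)\mapsto\phi$ gives $G$.
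\end{proof}

\begin{proposition}\label{prop-path}
Suppose that the interior of $K$ contains a path which starts at $0$, passes through $\zeta^1,\dots,\zeta^m$ in this order, and ends at $\zeta^*$. For any $\kappa,\delta'>0$ there is $\Phi\in X^{r+2}_p$ such that:

(a) $\Phi$ solves (\ref{whitham}) on $\mathbb H$;

(b) the closure of $\partial\Phi(\R^n)$ lies in the interior of $K$, and $\|\partial^2\Phi\|_{r,1}<\kappa$;

(c) $\cJ\Phi=\cJ(\zeta^*\cdot z)$;

(d) $|\partial\Phi(\hat t_j,0)-\zeta^j|<\delta'$ for some $\hat t_1<\dots<\hat t_m<0$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is small. Suppose that $\Phi\in X^{r+2}_p$ satisfies (a), (b) and $\cJ\Phi=\cJ(\zeta\cdot z)$ for some $\zeta$ on the path. We show how to replace $\zeta$ by any $\zeta'$ with $|\zeta'-\zeta|\le\eta$, where $\eta>0$ does not depend on $\Phi$ or $\zeta$.

Step 1 (rescaling). Let $\Psi(z)=2^J\Phi(2^{-J}z)$ with $J$ a large integer. It solves (\ref{whitham}) on $\mathbb H$ and has the same jet as $\Phi$, and its gradient has the same range. Put $e_j(\Phi)=2^j\|(\partial^2\Phi)(2^j\cdot)\|_{C^r(\Omega_j)}$. Then
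\begin{equation}\label{shift}
e_j(\Psi)=e_{j-J}(\Phi)\quad(j>J),\qquad e_j(\Psi)\le2^{j-J}e_0(\Phi)\quad(j\le J).
\end{equation}
In particular $\|\partial^2\Psi\|_{r,1}\le\|\partial^2\Phi\|_{r,1}<\kappa$.

Step 2 (a correction at unit scale). Expand
\[
a(\partial\Psi+\partial\phi):\partial^2(\Psi+\phi)=a(\partial\Psi):\partial^2\Psi+L\phi+Q(\phi),
\]
where $L$ is the linearization. Its first order coefficient satisfies $\|B\|_{r,1}\lesssim\kappa$, so Lemma \ref{lem-slow} applies. We have $Q(0)=0$ and, for small $\phi,\phi'$,
\[
\|Q(\phi)-Q(\phi')\|_{r,p+2}\lesssim(\|\phi\|_{r+2,p}+\|\phi'\|_{r+2,p})\|\phi-\phi'\|_{r+2,p}.
\]
The constant is uniform, because $\Psi$ enters only through $\|\partial\Psi\|_{r,0}$ and $\|\partial^2\Psi\|_{r,1}$. For small $\eta$, the contraction principle gives a solution of
\[
\phi=G\big(-Q(\phi),\cJ((\zeta'-\zeta)\cdot z)\big),\qquad\|\phi\|_{r+2,p}\le2C_0\eta .
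\]
Then $\Psi+\phi\in X^{r+2}_p$ satisfies (a) and has the jet of $\zeta'\cdot z$.

Step 3 (the corrections do not accumulate). We have $e_j(\phi)\le C\eta2^{-j}$. By (\ref{shift}),
\[
e_j(\Psi+\phi)\le
\begin{cases}2^{-J/2}\kappa+C\eta,&j\le J/2,\\
\|\partial^2\Phi\|_{r,1}+C\eta2^{-J/2},&j>J/2.\end{cases}
\]
Likewise, as $J\to\infty$, the gradient of $\Psi+\phi$ is within $C\eta+o(1)$ of $\zeta$ for $|z|\le2^{J/2}$, and within $o(1)$ of the range of $\partial\Phi$ elsewhere. Choose $\eta$ so that $2C\eta$ is smaller than $\kappa$ and than the distance from the path to $\partial K$. Then (b) holds for $\Psi+\phi$ when $J$ is large.

Now start from $\Phi=0$ and go along the path in finitely many such steps, stopping at each $\zeta^j$. When $\partial\Phi(0)=\zeta^j$, any $\hat t_j<0$ close enough to $0$ satisfies (d). In every later step, replace $\hat t_j$ by $2^J\hat t_j$. Since $\partial\phi(2^J\hat t_j,0)\to0$ as $J\to\infty$, the inequality in (d) persists.
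\end{proof}

\section{Higher order approximate solutions}

In this section we add the dispersive corrections. Let $P_j=P_{\zeta^j}$ and $P=P_{\zeta^*}$ be the waves of Theorem \ref{thm-main}. Fix a path and a compact set $K$ as in Proposition \ref{prop-path}.

From now on $C_K$ denotes constants depending only on $K,s,g,d$. The constants in $\lesssim$ and $O(\cdot)$ may depend on all fixed parameters, but not on $\eps$.

\begin{lemma}\label{lem-wkb}
Let $N\ge s+d+48$ be an integer, $p=N+d+1$, and $\kappa,\delta'>0$. For small $\eps$ there is $U=\sqrt R\,e^{iS}$ such that, with $v=\nabla S$, the following hold on $\mathbb H$ for $|\gamma|\le s+2$ and $l=0,1,2$:
\begin{gather}
|\nabla^\gamma E(U)|\lesssim\eps^{2N}\jp{\eps z}^{-p},\label{U-res}\\
|\nabla^\gamma(U-A)|\lesssim\eps^{-1}\jp{\eps z}^{-p},\qquad
|\partial^l(R-A^2,v)|\lesssim\eps^l\jp{\eps z}^{-p-1-l},\label{U-decay}\\
|\nabla^\gamma U|+|v|+\frac1R+\frac1{Rg'(R)}\le C_K,\qquad|z|\,|\partial(R,v)|\le C_K\kappa,\label{U-slow}\\
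|\nabla^\gamma(U-P)|\lesssim\eps^N\jp z^{N+1}.\label{U-flat}
\end{gather}
The values of $R$ lie in $I$. Moreover, there are $\hat t_1<\dots<\hat t_m<0$ and $\tilde\zeta^j$ with $|\tilde\zeta^j-\zeta^j|<\delta'$ such that, for $t_j=\hat t_j/\eps$,
\begin{equation}\label{U-visit}
e^{-iS(t_j,0)}U(t_j,\cdot)\to P_{\tilde\zeta^j}(0,\cdot)\quad\text{in }C^s_{loc}\text{ as }\eps\to0.
\end{equation}
\end{lemma}

\begin{proof}
Take $M=3N+1$, $r=5N+\frac32$ and $r_j=r-2j$, so that $r_N>M$. Let $\Phi_0$ be given by Proposition \ref{prop-path}. We may decrease $\kappa$, and we take it small enough for Lemma \ref{lem-slow} to apply below with each of $r_1,\dots,r_N$. Put $\rho_0=\varrho(\partial\Phi_0)$ and $v_0=\nabla\Phi_0$. Then $\rho_0-A^2\in X^{r+1}_{p+1}$.

Insert
\[
\rho^\eps=\sum_{j=0}^N\eps^{2j}\rho_j,\qquad\Phi^\eps=\sum_{j=0}^N\eps^{2j}\Phi_j
\]
in (\ref{madelung}). For $j\ge1$, the terms of order $\eps^{2j}$ give
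\begin{align}
(\partial_t+v_0\cdot\nabla)\Phi_j-g'(\rho_0)\rho_j&=f_j,\label{order1}\\
\partial_t\rho_j+\dv(\rho_jv_0+\rho_0\nabla\Phi_j)&=-\dv\sum_{0<i<j}\rho_i\nabla\Phi_{j-i}.\label{order2}
\end{align}
Each term of $f_j$ is a smooth function of $\rho_0$ times a nonempty product of factors of the form
\[
\nabla\Phi_i\quad(0<i<j),\qquad\nabla^\gamma\rho_i\quad(i<j,\ |\gamma|\le2,\ i+|\gamma|\ge1).
\]
We define $\rho_j$ by (\ref{order1}), substitute in (\ref{order2}) and multiply by $g'(\rho_0)$. This gives
\begin{equation}\label{corrector}
a(\partial\Phi_0):\partial^2\Phi_j+B\cdot\partial\Phi_j=\tilde f_j .
\end{equation}
Here $B$ is linear in $\partial^2\Phi_0$, with coefficients smooth in $\partial\Phi_0$. So $\|B\|_{r,1}\le C(K,r)\kappa$.

We claim that for $1\le j\le N$ we can arrange
\[
\Phi_j\in X^{r_j+2}_p,\qquad\cJ\Phi_j=0,\qquad\rho_j\in X^{r_j+1}_{p+1}.
\]
If this holds for smaller indices, then $f_j\in X^{r_j+1}_{p+1}$ and $\tilde f_j\in X^{r_j}_{p+2}$. Lemma \ref{lem-slow} solves (\ref{corrector}) on $\mathbb H$ with zero jet, and the claim follows.

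Set $R(z)=\rho^\eps(\eps z)$ and $S(z)=\eps^{-1}\Phi^\eps(\eps z)$. Then (\ref{U-decay}) and (\ref{U-visit}) are immediate. In (\ref{U-slow}), the leading terms are controlled by Proposition \ref{prop-path} (b), and the remaining terms are $O(\eps)$. We have
\begin{equation}\label{EU}
\frac{E(U)}U=-\Big(S_t+\tfrac12|v|^2-g(R)-\frac{\Delta\sqrt R}{2\sqrt R}\Big)+\frac i{2R}\big(R_t+\dv(Rv)\big).
\end{equation}
By construction, the Taylor coefficients in $\eps^2$ of the two residuals in (\ref{madelung}) vanish on $\mathbb H$ up to order $N$. Every term of the Taylor remainders contains a factor that decays like $\jp{\eps z}^{-p-1}$. This proves (\ref{U-res}).

It remains to prove (\ref{U-flat}). The coefficient of $\partial_t^2$ in (\ref{whitham}) and (\ref{corrector}) is $1$. So these equations determine the higher time derivatives at the origin from the jet. By induction on the number of time derivatives, all derivatives of $\Phi_0-\zeta^*\cdot z$ of order at most $M$ vanish at $0$. Hence those of $\rho_0-\varrho(\zeta^*)$ vanish up to order $M-1$.

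We continue by induction on $j$. The derivatives of $f_j$ at $0$ vanish up to order $M-2j-1$, and those of $\tilde f_j$ up to order $M-2j-2$. Hence those of $\Phi_j$ vanish up to order $M-2j$, and those of $\rho_j$ up to order $M-2j-1$. Since $M-2N-1=N$, Taylor's formula gives
\[
|\nabla^\gamma(R-\varrho(\zeta^*))|+\eps|\nabla^\gamma(S-\zeta^*\cdot z)|\lesssim(\eps\jp z)^{N+1},\qquad|z|\le1/\eps .
\]
This yields (\ref{U-flat}) for $|z|\le1/\eps$. For larger $|z|$ it follows from (\ref{U-slow}).
\end{proof}

\section{Linear estimates}

In this section we invert the linearization at $U$ with a polynomial loss. Put $T=\eps^{-2}$ and
\[
\cL w=iw_t+\tfrac12\Delta w+F'(U)w,\qquad F'(U)w=g(R)w+2g'(R)\re(\bar Uw)U .
\]
This operator is real linear, and it is formally symmetric for the pairing $\re\iint f\bar h$. Double integrals are over $(-T,0)\times\R^d$. We write $\|\cdot\|$ for the $L^2$ norm on this slab and $\|\cdot\|_l$ for the norm of $L^2((-T,0),H^l)$. Let $\mathcal D$ be the space of smooth, compactly supported functions of $t\in(-T,0)$ with values in the Schwartz space.

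We start with the constant background. Let $\cL_A$ be the linearization at $A$.

\begin{lemma}\label{lem-A}
For $\psi\in\mathcal D$ and $T\ge1$, we have $\|\psi\|_1\lesssim T^2\|\cL_A\psi\|_1$.
\end{lemma}

\begin{proof}
Let $\lambda\in\mathbf C$, and let $y'=\lambda y+f$ with $y$ compactly supported in $(-T,0)$. Integrate from the left if $\re\lambda\le0$, and from the right otherwise. In both cases $\|y\|_{L^2}\le T\|f\|_{L^2}$.

After a Fourier transform in $x$, the real and imaginary parts of $\psi$ solve (\ref{matrix}) with a source given by $\cL_A\psi$. A unitary change of basis makes $\mathbf M(\xi)$ triangular. The off-diagonal entry is then at most $|\mathbf M+\mathbf M^*|=2c^2$ in modulus, for every $\xi$. We apply the scalar inequality twice, and use Plancherel's theorem with the weight $\jp\xi$.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{lem-virial}
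There is $\kappa_1>0$, depending only on $K,s,g,d$, such that the following holds for $\kappa\le\kappa_1$ and small $\eps$. If $\ell\ge T$, $\psi\in\mathcal D$ and $W=\psi/U$, then
\[
\iint_{|x|\le\ell}|\nabla W|^2\lesssim\ell\,\|\cL\psi\|\,\|\psi\|_1+(\ell^{-1}+\eps^N)\|\psi\|_1^2 ,
\]
uniformly in $\ell$.
\end{lemma}

\begin{proof}
Write $W=\alpha+i\beta$, $D=\partial_t+v\cdot\nabla$ and $c^2=Rg'(R)$. By (\ref{U-slow}), the norms $\|W\|_1$ and $\|\psi\|_1$ are comparable. A direct computation gives
\begin{equation}\label{gauge}
\cL\psi=U\Big(iDW+\frac1{2R}\dv(R\nabla W)+2c^2\alpha\Big)+E(U)W .
\end{equation}

Step 1 (the multiplier). Let $\omega$ be smooth and nondecreasing on $[0,\infty)$, with $\omega(y)\le y$, $\omega(y)=y$ for $y\le2$, and $\omega$ constant for $y\ge3$. Put
\[
h(x)=\ell\,\omega(|x|/\ell)\frac x{|x|},\qquad\chi(x)=\chi_1(x/\ell),
\]
where $0\le\chi_1\le1$ is smooth, equals $1$ on the unit ball, and is supported in the ball of radius $2$. The matrix $\nabla h$ is symmetric and $\nabla h\ge\chi\,\mathrm{Id}$. Define
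\[
b=h-tv,\qquad\mu=\frac{\dv(Rb)}R,\qquad e=\frac{\dv h+\chi}2,
\]
and
\[
\alpha'=b\cdot\nabla\alpha+(\mu-e)\alpha,\qquad\beta'=b\cdot\nabla\beta+e\beta .
\]
Note that $|b|\le C_K\min\{|z|,\ell\}$, and that $\mu$ and $e$ are bounded.

Pair (\ref{gauge}) with $-U(\alpha'+i\beta')$ and integrate by parts. The main part of the result is
\[
\Theta=\iint R\Big(\alpha'D\beta+\alpha D\beta'+\tfrac12\nabla\alpha\cdot\nabla\alpha'+\tfrac12\nabla\beta\cdot\nabla\beta'-2c^2\alpha\alpha'\Big).
\]
There are two other terms. One comes from $E(U)W$, and the other is $\iint(R_t+\dv(Rv))\alpha\beta'$. By (\ref{EU}) and (\ref{U-res}), both are $O(\eps^N\|W\|_1^2)$. Therefore
\begin{equation}\label{Theta-upper}
|\Theta|\lesssim\ell\,\|\cL\psi\|\,\|\psi\|_1+\eps^N\|\psi\|_1^2 .
\end{equation}

Step 2 (the identity). Since $R\alpha'=\dv(Rb\alpha)-eR\alpha$, the time derivatives of $\beta$ cancel:
\[
\iint R(\alpha'D\beta+\alpha D\beta')=\iint R\alpha\big((Db-b\cdot\nabla v)\cdot\nabla\beta+\beta De\big).
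\]
For real functions $f$ and $\vartheta$, with summation over the spatial indices $i,j$,
\[
\iint R\nabla f\cdot\nabla(b\cdot\nabla f+\vartheta f)
=\iint R\Big(\partial_ib_j\,\partial_if\,\partial_jf+\big(\vartheta-\tfrac\mu2\big)|\nabla f|^2+f\nabla\vartheta\cdot\nabla f\Big).
\]
Finally,
\[
-2\iint Rc^2\alpha\alpha'=\iint R\big(b\cdot\nabla c^2+c^2(2e-\mu)\big)\alpha^2 .
\]
Let $\mu_1=\mu-\dv h=-t\dv v+b\cdot\nabla R/R$, so that $2e-\mu=\chi-\mu_1$. Adding up, we obtain $\Theta=\iint R(I_0+I_1+I_2)$, where
\begin{align*}
I_0={}&\tfrac12\partial_ih_j\re(\partial_iW\partial_j\bar W)+\tfrac\chi4(|\nabla\beta|^2-|\nabla\alpha|^2)+\chi c^2\alpha^2,\\
I_1={}&-\tfrac t2\partial_iv_j\re(\partial_iW\partial_j\bar W)-\tfrac{\mu_1}4(|\nabla\beta|^2-|\nabla\alpha|^2)+(b\cdot\nabla c^2-c^2\mu_1)\alpha^2\\
&+\tfrac12\alpha\nabla\mu_1\cdot\nabla\alpha+\alpha(Db-b\cdot\nabla v)\cdot\nabla\beta,\\
I_2={}&\alpha\beta\,v\cdot\nabla e+\tfrac12\beta\nabla e\cdot\nabla\beta+\tfrac14\alpha\nabla(\dv h-\chi)\cdot\nabla\alpha .
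\end{align*}

Step 3 (positivity). From $\nabla h\ge\chi\,\mathrm{Id}$ we get
\[
I_0\ge\chi\big(\tfrac14|\nabla W|^2+c^2\alpha^2\big).
\]
The expression $I_1$ is a quadratic form in $(\nabla W,\alpha)$; it does not contain $\beta$ undifferentiated. We have $Db=(v\cdot\nabla h-v)-tDv$, and the bracket vanishes for $|x|\le\ell$. By (\ref{U-decay}), $|\nabla\mu_1|\lesssim\eps\jp{\eps z}^{-p-1}$. Thus (\ref{U-slow}) gives
\[
|I_1|\le(C_K\kappa+O(\eps))(|\nabla W|^2+\alpha^2)\le\tfrac12I_0\qquad\text{for }|x|\le\ell,
\]
when $\kappa_1$ and $\eps$ are small.

For $|x|\ge\ell$, (\ref{U-decay}) bounds all coefficients of $I_1$ by a multiple of $\jp{\eps z}^{-p-1}\le(\eps\ell)^{-2}\le\ell^{-1}$. The coefficients of $I_2$ are $O(\ell^{-1})$ everywhere. Hence
\[
\iint_{|x|\le\ell}|\nabla W|^2\lesssim|\Theta|+\ell^{-1}\|W\|_1^2,
\]
and (\ref{Theta-upper}) completes the proof.
\end{proof}

From now on we assume $\kappa\le\kappa_1$.

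\begin{lemma}\label{lem-apriori}
For large $T$ and all $\psi\in\mathcal D$, we have $\|\psi\|_1\le T^{47}\|\cL\psi\|_1$.
\end{lemma}

\begin{proof}
The operator $\cL-\cL_A$ is multiplication by the matrix $F'(U)-F'(A)$. This matrix and its gradient are bounded, and by (\ref{U-decay}) they are $O(T^{-3})$ for $|x|\ge T^3$. Lemma \ref{lem-A} gives
\[
\|\psi\|_1\lesssim T^2\|\cL\psi\|_1+T^2\big\||W|+|\nabla W|\big\|_{L^2(|x|\le T^3)}+T^{-1}\|\psi\|_1 .
\]
For each $t$, subtract from $W$ its mean over the ball $|x|\le T^9$ and apply Poincar\'e's inequality on that ball. Estimating the mean by Cauchy--Schwarz, we get
\[
\|W\|_{L^2(|x|\le T^3)}\lesssim T^9\|\nabla W\|_{L^2(|x|\le T^9)}+T^{-3d}\|W\| .
\]
So for large $T$,
\[
\|\psi\|_1^2\lesssim T^4\|\cL\psi\|_1^2+T^{22}\iint_{|x|\le T^9}|\nabla W|^2 .
\]
Use Lemma \ref{lem-virial} with $\ell=T^{24}$, and note that $\eps^N\le T^{-24}$. This gives
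\[
\|\psi\|_1^2\lesssim T^4\|\cL\psi\|_1^2+T^{46}\|\cL\psi\|_1\|\psi\|_1+T^{-2}\|\psi\|_1^2 .
\]
Hence $\|\psi\|_1\lesssim T^{46}\|\cL\psi\|_1$.
\end{proof}

\begin{proposition}\label{prop-inverse}
Let $s$ be odd and $\nu=48(s+2)$. For large $T$ there is a real linear operator
\[
\mathcal G:L^\infty((-T,0),H^s)\to C([-T,0],H^s),\qquad\|\mathcal G\|\le T^\nu,
\]
such that $\cL\mathcal Gf=f$.
\end{proposition}

\begin{proof}
Let $\eta=T^{-48}$, and consider the differential operator $\Lambda=(1-\eta^2\Delta)^{(s+1)/2}$. Write $V=F'(U)$. The commutator $[\Lambda,V]$ is a linear combination of the operators
\[
w\mapsto(\eta\nabla)^\gamma\big(((\eta\nabla)^{\gamma'}V)w\big),\qquad|\gamma'|\ge1,\quad|\gamma|+|\gamma'|\le s+1 .
\]
Since $V$ is bounded in $W^{s+2,\infty}$, the norm of $\Lambda^{-1}[\Lambda,V]$ on $H^1$ is $O(\eta)$. For $\psi\in\mathcal D$ we have $\Lambda^{-1}\psi\in\mathcal D$ and
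\[
\cL\Lambda^{-1}\psi=\Lambda^{-1}\cL\psi+\Lambda^{-1}[\Lambda,V]\Lambda^{-1}\psi .
\]
Apply Lemma \ref{lem-apriori} to $\Lambda^{-1}\psi$ and absorb the commutator. We obtain
\[
\|\psi\|_{-s}\le\|\Lambda^{-1}\psi\|_1\le2T^{47}\|\Lambda^{-1}\cL\psi\|_1\le2T^{\nu-1}\|\cL\psi\|_{-s}.
\]

For given $f$, the functional $\cL\psi\mapsto\re\iint f\bar\psi$ is therefore well defined on $\cL\mathcal D\subset L^2H^{-s}$, with norm at most $2T^{\nu-1}\|f\|_s$. Extend it by continuity to the closure, and by zero to the orthogonal complement. It is represented by some $w\in L^2H^s$, linear in $f$, with $\|w\|_s\le2T^{\nu-1}\|f\|_s$. By symmetry, $\cL w=f$ in the sense of distributions.

The equation shows that $e^{-it\Delta/2}w\in H^1((-T,0),H^s)$. So $w$ is continuous in $H^s$, and
\[
\sup_t\|w(t)\|_{H^s}\lesssim\|w\|_s+\|f\|_s\lesssim T^{\nu-1/2}\|f\|_{L^\infty H^s}.
\]
We set $\mathcal Gf=w$.
\end{proof}

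The exponent $\nu$ does not depend on the order $N$ of the approximation. This is what allows the nonlinear argument to close.

\section{Nonlinear connections between plane waves}

In this section we correct the approximate solution to an exact one. We use a standard consequence of $s>d/2$. If $V\in W^{s,\infty}$, then $w\mapsto F(V+w)-F(V)$ and $w\mapsto F'(V+w)-F'(V)$ are Lipschitz from bounded sets of $H^s$ to $H^s$. The constants depend on $V$ only through $\|V\|_{W^{s,\infty}}$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By increasing $s$, we may assume that it is odd. Let $Z=Y-P$, which decays at a rate $\lambda>0$, and let $\tilde U=U+Z$.

Step 1 (choice of parameters). The set $K$ was fixed in Section 3. By (\ref{U-slow}), there is $C_*$, depending only on $K,s,g,d$ and $Y$, such that
\begin{equation}\label{lip}
\|F(\tilde U+w)-F(\tilde U)\|_{H^s}\le C_*\|w\|_{H^s}\qquad\text{if }\|w\|_{H^s}\le1,\ t\le0.
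\end{equation}
Put $C_1=(\nu+2)/\lambda$. None of $\nu,C_1,C_*$ depends on $N$. So we can choose
\[
N\ge2C_*C_1+4\nu+4s+d+48 .
\]
Next choose $\delta'$ small in terms of $\delta$, and $\kappa\le\kappa_1$. Take $U$ from Lemma \ref{lem-wkb}, and finally let $T=\eps^{-2}$ be large.

Step 2 (the residual). Since $Y$ and $P$ are solutions,
\[
E(\tilde U)=E(U)+\int_0^1\!\!\int_0^1F''\big(P+a_1(U-P)+a_2Z\big)[U-P,Z]\,da_1da_2 .
\]
The function $Z$ and its spatial derivatives decay faster than any power of $\jp z$ on $\mathbb H$. So (\ref{U-res}) and (\ref{U-flat}) give
\begin{equation}\label{res}
\sup_{t\le0}\|E(\tilde U)(t)\|_{H^s}\lesssim\eps^N=T^{-N/2}.
\end{equation}

Step 3 (the long interval). Let $t_*=-C_1\ln T$. For $t\le t_*$ we have $\|Z(t)\|_{H^s}\lesssim T^{-\nu-2}$. The function $u=\tilde U+w$ solves (\ref{nls}) if
\[
\cL w=-E(\tilde U)-Q(w),\qquad Q(w)=F(\tilde U+w)-F(\tilde U)-F'(U)w .
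\]
Consider the ball of radius $T^{\nu+1-N/2}\le T^{-\nu-2}$ in $C([-T,t_*],H^s)$. On it, $Q$ has Lipschitz constant $O(T^{-\nu-2})$, and $Q(0)=0$. Extend sources by zero to $(t_*,0)$. By Proposition \ref{prop-inverse} and (\ref{res}), the map
\[
w\mapsto-\mathcal G\big(E(\tilde U)+Q(w)\big)
\]
is a contraction of this ball. Its fixed point gives an exact solution on $[-T,t_*]$.

Step 4 (the final logarithmic interval). Continue $u$ from $t_*$ by solving the Cauchy problem. As long as $t\le0$ and $\|w\|_{H^s}\le1$, Duhamel's formula, (\ref{lip}), (\ref{res}) and Gronwall's inequality give
\[
\|w(t)\|_{H^s}\lesssim T^{C_*C_1}\big(T^{\nu+1-N/2}+T^{-N/2}\ln T\big)\lesssim T^{-s-1}.
\]
So $u$ exists up to $t=0$, and $\|w(t)\|_{H^s}\lesssim T^{-s-1}$ on all of $[-T,0]$.

Step 5 (conclusion). Since $\eps T=\eps^{-1}$, (\ref{U-decay}) gives
\[
\|U(-T)-A\|_{H^s}\lesssim\eps^{-1}\eps^{-d/2}\eps^{p-d/2}=\eps^N .
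\]
As $Z(-T)$ is exponentially small, i) follows.

The times $t_j=\hat t_jT^{1/2}$ lie in $(-T,0)$, and $Z(t_j)\to0$ in $H^s$. So ii) follows from (\ref{U-visit}) and the choice of $\delta'$.

Finally, $u(0)-Y(0)=U(0)-P(0)+w(0)$. By (\ref{U-flat}),
\[
\|U(0)-P(0)\|_{H^s(|x|<T^{1/4})}\lesssim\eps^{(N-1)/2-d/4}\le T^{-s-1}.
\]
This proves iii).
\end{proof}

\section{Generic localized perturbations}

In this section we show that the solutions just constructed can be superposed on any global solution. For $w_0\in H^s$, let $u[w_0]$ be the maximal forward solution with data $A+w_0$.

\begin{lemma}\label{lem-decouple}
Let $A+w_1$ and $A+w_2$ be solutions with $w_1,w_2\in C([0,T],H^s)$. Put $w_2^{x_0}=w_2(\cdot,\cdot-x_0)$. For large $|x_0|$, the solution $u[w_1(0)+w_2^{x_0}(0)]$ exists on $[0,T]$. Its distance to $A+w_1+w_2^{x_0}$ in $C([0,T],H^s)$ tends to $0$ as $|x_0|\to\infty$.
\end{lemma}

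\begin{proof}
We have
\[
E(A+w_1+w_2^{x_0})=F(A+w_1+w_2^{x_0})-F(A+w_1)-F(A+w_2^{x_0}).
\]
Since $F(A)=0$, the right side vanishes for functions with disjoint supports. It is Lipschitz in $(w_1,w_2)$ on bounded sets of $H^s\times H^s$, uniformly in $x_0$. By density of $C_c^\infty$, it tends to $0$ in $H^s$ for each $t$. By dominated convergence, it tends to $0$ in $L^1([0,T],H^s)$. Gronwall's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
The space $H^s_{loc}$ is separable and metrizable, so $\cY$ has a dense sequence $(y_l)$. For positive integers $l$ and $j$, let $O_{l,j}$ be the set of $w_0$ such that $u[w_0]$ exists up to some $t>j$ and
\[
\|u[w_0](t,\cdot+x_0)-y_l\|_{H^s(|x|<j)}<1/j\qquad\text{for some }x_0 .
\]
This set is open, by continuous dependence. Let $\Gamma$ be the set of $w_0$ for which $u[w_0]$ is global.

We claim that $\Gamma\subset\overline{O_{l,j}}$. Let $w_0\in\Gamma$ and $A+w_1=u[w_0]$. Apply Theorem \ref{thm-main} with $Y(0)=y_l$, and shift time by $T$. We get a solution $A+w_2$ on $[0,T]$, with $T>j$, such that $\|w_2(0)\|_{H^s}$ is as small as we like and
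\[
\|A+w_2(T)-y_l\|_{H^s(|x|<j)}<\frac1{2j}.
\]
As $|x_0|\to\infty$, $w_1(T,\cdot+x_0)\to0$ in $H^s_{loc}$. So Lemma \ref{lem-decouple} shows that $w_0+w_2^{x_0}(0)\in O_{l,j}$ for large $|x_0|$. This proves the claim.

Each set $O_{l,j}\cup(H^s\setminus\overline\Gamma)$ is therefore open and dense. Let $\mathcal R$ be their intersection, which is dense by Baire's theorem. If $w_0\in\mathcal R\cap\Gamma$, then $w_0$ lies in every $O_{l,j}$. A diagonal argument gives the asserted convergence for every $y\in\cY$. Taking $y=\sqrt\rho\,e^{ik\cdot x}$ with arbitrary $\rho\in I$ and $k\in\R^d$ gives (\ref{unbounded}).
\end{proof}

\section{Power nonlinearities}

In this section we use the scaling and Galilean symmetries to show that $\cY$ is weakly dense.

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Adding a constant to $g$ does not change $\cY$, so we take $g(\rho)=\rho^\sigma$. The two symmetries map unstable sets of plane waves to unstable sets of plane waves. Hence
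\begin{equation}\label{sym}
y\in\cY\quad\Longrightarrow\quad\ell^{1/\sigma}e^{i\ell k\cdot x}y(\ell x)\in\cY\qquad(\ell>0,\ k\in\R^d).
\end{equation}
It suffices to approximate a function $\varphi$ with $\hat\varphi\in C_c^\infty$. Let $\ell$ be large and $\eta=\ell^{-1/\sigma}$.

Step 1 (an unstable wave packet). Put $Y=e^{it}(1+W)$. The equation becomes $W_t=\mathbf MW+Q(W)$. Here $\mathbf M$ acts on the real and imaginary parts by (\ref{matrix}) with $c^2=\sigma$, and $Q$ is a polynomial in $W,\bar W$ with no constant or linear term. Since $|\mathbf M+\mathbf M^*|=2\sigma$, we have $|e^{t\mathbf M(\xi)}|\le e^{\sigma t}$ for $t\ge0$. Duhamel's formula then gives
\begin{equation}\label{group}
|\partial_\xi^\gamma e^{t\mathbf M(\xi)}|\lesssim(\jp t\jp\xi)^{|\gamma|}e^{\sigma t},\qquad t\ge0.
\end{equation}

Fix $k$ with $|k|^2=2\sigma$. Near $\xi=\pm k$, the matrix $\mathbf M(\xi)$ has a smooth eigenvalue $\lambda(\xi)$ with eigenvector $(1,\omega(\xi))$. Both $\lambda$ and $\omega$ are real and even, with $\lambda(k)=\sigma$ and $\omega(k)=1$. Define $f$ by
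\[
\int f(\xi)e^{i\xi\cdot x}d\xi=\frac\eta{1+i}\,\varphi(x/\ell)e^{-ik\cdot x}.
\]
Then $\|f\|_{L^1}\lesssim\eta$, and $f$ is supported within $O(1/\ell)$ of $-k$, where $\lambda\ge\frac78\sigma$. The function
\[
W_1=2\re\int fe^{\lambda t+i\xi\cdot x}d\xi+2i\re\int\omega fe^{\lambda t+i\xi\cdot x}d\xi
\]
solves the linear equation. Uniformly in $x$,
\begin{equation}\label{packet}
W_1(0,x)=\eta\varphi(x/\ell)e^{-ik\cdot x}+i\eta\bar\varphi(x/\ell)e^{ik\cdot x}+O(\eta/\ell).
\end{equation}

Step 2 (the nonlinear solution). Let $\mathcal A$ be the Wiener algebra, with norm $\|\hat W\|_{L^1}$, and let $\lambda_0=\frac34\sigma$. For $t\le0$ we have $\|W_1(t)\|_{\mathcal A}\lesssim\eta e^{\lambda_0t}$, uniformly in $\ell$. Since $2\lambda_0>\sigma$, the Picard iteration for
\[
W(t)=W_1(t)+\int_{-\infty}^te^{(t-t')\mathbf M}Q(W(t'))\,dt'
\]
converges in the norm $\sup_{t\le0}e^{-\lambda_0t}\|W(t)\|_{\mathcal A}$ when $\ell$ is large. The limit satisfies
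\begin{equation}\label{quadratic}
\|W(0)-W_1(0)\|_{L^\infty}\lesssim\eta^2 .
\end{equation}

We check that $Y\in W^u(e^{it})$ for each such $\ell$. For an integer $j>d/2$, the space $\Sigma^j=H^j\cap\jp x^{-j}L^2$ is an algebra contained in $\mathcal A$. By (\ref{group}), the norm of $e^{t\mathbf M}$ on $\Sigma^j$ is $O(\jp t^je^{\sigma t})$ for $t\ge0$. Also $\|W_1(t)\|_{\Sigma^j}=O(e^{\lambda_0t})$. So the same iteration converges in the corresponding $\Sigma^j$ norm on $(-\infty,-T_j]$, if $T_j$ is large. On $[-T_j,0]$ the solution is bounded in $L^\infty$, so $\|Q(W)\|_{\Sigma^j}\lesssim\|W\|_{\Sigma^j}$ and the $\Sigma^j$ norm stays finite. Thus $\|W(t)\|_{\Sigma^j}=O(e^{\lambda_0t})$ for every $j$.

Step 3 (rescaling). By (\ref{sym}), (\ref{packet}) and (\ref{quadratic}), the set $\cY$ contains
\[
\ell^{1/\sigma}e^{i\ell k\cdot x}(1+W(0,\ell x))
=\varphi(x)+\ell^{1/\sigma}e^{i\ell k\cdot x}+i\bar\varphi(x)e^{2i\ell k\cdot x}+O(\ell^{-1}+\eta),
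\]
with the error measured in $L^\infty$. In $H^{-q}_{loc}$ the two oscillating terms are $O(\ell^{1/\sigma-q})$. So these functions converge to $\varphi$ as $\ell\to\infty$, and $\cY$ is dense. The other assertions follow from Theorems \ref{thm-main} and \ref{thm-generic}.
\end{proof}

\section{Applications}\label{sec-appl}

We state the results for three standard models, omitting the normalizing constant in $g$.

\subsection{The cubic equation}

Let $g(\rho)=\rho$, so that $I=(0,\infty)$. All three theorems apply in every dimension, including the non-integrable cases $d=2,3$ of optics and Bose--Einstein condensation. No bound on the amplitude holds uniformly in an $H^s$ neighborhood of a plane wave. A generic perturbation either blows up or has translates dense in $H^{-q}_{loc}$ for every $q>1$.

For $d=1$ there is no conflict with the bounded asymptotics of \cite{BM}. Those concern the limit $t\to\infty$ for a fixed rapidly decaying perturbation, and such perturbations form a meager subset of $H^s$.

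\subsection{The saturable equation}

Let $g(\rho)=\rho/(1+\rho)$, $d\le3$ and $s\ge2$. Again $I=(0,\infty)$.

Here all solutions are global. Indeed, $F$ is globally Lipschitz, so $\|u-A\|_{L^2}$ grows at most exponentially. Applying the same estimate to difference quotients in time bounds $\|u_t\|_{L^2}$. The equation then bounds $\|u-A\|_{H^2}$, and hence $\|u\|_{L^\infty}$, on bounded time intervals. This prevents blow-up in $H^s$.

Theorem \ref{thm-generic} therefore holds without the blow-up alternative. For a dense $G_\delta$ set of perturbations, the solution is global, returns infinitely often near every plane wave on arbitrarily large balls, and satisfies
\[
\limsup_{t\to\infty}\|u(t)\|_{L^\infty}=\infty .
\]
So the amplitude is unbounded even though $g$ is bounded.

\subsection{The cubic-quintic equation}

Let $g(\rho)=\rho-\rho^2$. The unstable intensities form the interval $I=(0,\frac12)$. By Theorem \ref{thm-main}, a small localized perturbation of an arbitrarily weak wave can reach every intensity below $\frac12$, with any wave vector. The size that can be attained is thus not limited by the amplitude of the original wave.

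\end{document}
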